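\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{A local P\'olya--Szeg\H{o} theorem for the Platonic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that each Platonic solid is, up to isometries, a strict local
maximizer of torsional rigidity among convex polyhedra of the same volume and
combinatorial type. The deficit controls the square of the Hausdorff distance,
and this exponent is optimal. This settles the local form of the polyhedral
Saint-Venant problem for the regular solids. The global form is not proved
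here. The proof covers a perturbed solid by slightly overlapping orthoschemes,
and combines a convexity estimate in their two variable dihedral angles with an
inequality along the rotation axes.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded convex domain $\Omega\subset\R^3$, let
$u_\Omega\in H^1_0(\Omega)$ solve $-\Delta u_\Omega=1$. The torsional rigidity
of $\Omega$ is
\begin{equation}\label{eq:T}
T(\Omega):=\int_\Omega u_\Omega=\int_\Omega W[u_\Omega],
\qquad W[u]:=2u-|\nabla u|^2 .
\end{equation}
Up to normalization, $T(\Omega)/|\Omega|$ is the mean exit time of a Brownian
particle started at a uniformly distributed point. By the Saint-Venant
inequality, balls maximize $T$ at given volume.

In the plane, P\'olya and Szeg\H{o} \cite{PS} conjectured that the regular
$N$-gon is the maximizer among $N$-gons of given area. Gui, Hu, and Li
\cite{GHL} treated tangential polygons. Bogosel, Bucur, and Fragal\`a proved
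first the local form of the conjecture \cite{BBFloc} and then the full statement
\cite{BBF}, which was obtained independently by Wang \cite{W1}. For the first
eigenvalue, see \cite{Li,W1}.

In space, the natural competitors of a regular solid are the convex polyhedra
of its combinatorial type. This is the class that Steiner proposed for the
isoperimetric problem; see Fejes T\'oth \cite{FT}. The corresponding
Saint-Venant problem asks whether each Platonic solid maximizes $T$ in this
class at given volume. Symmetrization, which Steiner used for the tetrahedron
and the octahedron, does not in general preserve the type of a cube, a
dodecahedron, or an icosahedron. For the first eigenvalue, D\'iaz-Avalos and
Laurain \cite{DL} found Platonic solids as numerical optimizers, and Osting and
Viator \cite{OV} proved the local optimality of the cube. Numerical evidence
for torsion is reviewed in \cite{OV}. We know of no earlier proof that the
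cube, the dodecahedron, or the icosahedron is even a local maximizer of $T$ in
its class at given volume.

We call a convex polyhedron $P$ an \emph{$\varepsilon$-deformation} of $R$ if
there is a combinatorial isomorphism between them under which corresponding
vertices are at distance less than $\varepsilon$. We write $d(P,R)$ for the
least Hausdorff distance between $P$ and a congruent copy of $R$.

\begin{theorem}\label{thm:main}
For each Platonic solid $R$ there are $\varepsilon,c>0$ such that every
$\varepsilon$-deformation $P$ of $R$ with $|P|=|R|$ satisfies
\begin{equation}\label{eq:main}
T(R)-T(P)\ge c\,d(P,R)^2 .
\end{equation}
In particular $T(P)\le T(R)$, with equality only if $P$ is congruent to $R$.
\end{theorem}

The competitors need not have any symmetry or an inscribed sphere. The
combinatorial hypothesis can be replaced by a count of faces or of vertices.

\begin{corollary}\label{cor:count}
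Among convex polyhedra of given volume, with the Hausdorff distance and up to
isometries, the following solids are strict local maximizers of $T$ and satisfy
\eqref{eq:main} locally:
\begin{enumerate}
\item the regular octahedron and icosahedron, among polyhedra with at most $6$
and $12$ vertices, respectively;
\item the cube and the regular dodecahedron, among polyhedra with at most $6$
and $12$ faces, respectively.
\end{enumerate}
\end{corollary}

Here is a sketch of the argument. The mirrors of $R$ cut it into congruent
orthoschemes, on which $u_R$ solves a mixed Dirichlet--Neumann problem.
Stretching the gradient of this solution gives an upper bound $Z(\Pi)|\Pi|$ for
the mixed torsion of any orthoscheme $\Pi$. After a small dilation, we cover $P$
by orthoschemes $\Pi_j\subset P$ which all satisfy
$Z(\Pi_j)=Z_*:=T(R)/|R|$. They have different apexes and may overlap. With
$\mu=\frac53Z_*$ and $O=\sum_j\mathbf 1_{\Pi_j}-\mathbf 1_P\ge0$, we get
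\[
T(P)-\mu|P|\le-\frac23Z_*\sum_j|\Pi_j|-\int_P\bigl(W[u_P]-\mu\bigr)O .
\]
Two estimates finish the proof. First, on the level set $Z=Z_*$ the volume is a
strictly convex function of two dihedral angles near their regular values. This
gives $\sum_j|\Pi_j|\ge|R|$, with a quadratic remainder. Second, away from the
center the overlap consists of thin cones and prisms along rotation axes of
$R$, on which the mean of $W[u_P]$ exceeds $\mu$.

Several ingredients have precedents. Relaxation to mixed right triangles,
followed by Jensen's inequality in the angles, is used in \cite{GHL,GHLY}.
Balancing cells by weighted distances to the sides is due to
\cite{BBFloc,BBF}, following the proportional coverings of Solynin and
Zalgaller \cite{SZ}. Wang \cite{W2} studies triangles of fixed mean energy, and
derives convexity in the angle from a bound on the tangential part of the
energy. Angle sums over orthoschemes are a classical tool of Fejes T\'oth. The
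new points are the balanced covering in space, the convexity in two angles, and
the estimate of the overlap.

Section~\ref{sec:cells} constructs the covering, and Section~\ref{sec:regular}
gives the required bounds for $u_R$. Section~\ref{sec:comparison} proves the two
estimates, Theorem~\ref{thm:main}, and Corollary~\ref{cor:count}.
Section~\ref{sec:final} discusses sharpness and the global problem.

\section{Polyhedra and mixed orthoscheme cells}\label{sec:cells}

By an \emph{orthoscheme} with legs $h,a,b>0$ we mean a tetrahedron congruent to
\[
D(h,a,b):=\{(t,x,y):0\le y/b\le x/a\le t/h\le1\}.
\]
Its \emph{apex} is the origin, its \emph{base} is the face $t=h$, and its other
three faces are its \emph{walls}. The dihedral angles along the edges from the
apex to $(h,0,0)$, $(h,a,0)$, $(h,a,b)$ are $\alpha$, $\pi/2$, $\beta$, where
\begin{equation}\label{eq:angles}
\tan\alpha=\frac ba,\qquad \tan\beta=\frac{a\sqrt{h^2+a^2+b^2}}{hb}.
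\end{equation}
The solid angle at the apex is $\alpha+\beta-\pi/2$.

Throughout, $R$ has center $0$, inradius $1$, and circumradius $r$. Its faces
are $k$-gons, with $m$ of them at each vertex. Its mirrors cut it into $n$
\emph{chambers}, one for each flag (face, edge, vertex). They are congruent to
$D:=D(1,a_*,b_*)$, and
\[
\alpha_*=\frac\pi k,\qquad \beta_*=\frac\pi m,\qquad
r=\tan\alpha_*\tan\beta_*,\qquad a_*^2=(r^2-1)\cos^2\alpha_* .
\]
Thus $r^2=9$ for the tetrahedron, $r^2=3$ for the cube and the octahedron, and
$r^2=15-6\sqrt5=1.5835\ldots$ for the other two solids.

A field $Y\in L^2(\Pi;\R^3)$ on an orthoscheme $\Pi$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_\Pi Y\cdot\nabla\varphi=-\int_\Pi\varphi
\quad\text{for all $\varphi\in H^1(\Pi)$ vanishing on the base.}
\end{equation}
A smooth field with divergence $1$ that is tangent to the walls is admissible.
Put $U:=u_R$. The field $X=(X_0,X_1,X_2):=-\nabla U$ is admissible on $D$,
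because every test function extends by reflections to an element of $H^1_0(R)$.
On $D$ we use the norm $\|Y\|^2:=\frac{15}{|D|}\int_D|Y|^2$ and its inner
product, and we set
\[
E_i:=\|X_i\|^2,\qquad \Lambda:=E_0+E_1+E_2,\qquad
Z_*:=\frac{T(R)}{|R|}=\frac\Lambda{15},\qquad \mu:=\frac53Z_*=\frac\Lambda9 .
\]
Testing \eqref{eq:adm} with $1-t$ shows that $E_0>0$. For an orthoscheme with
legs $h,a,b$, define
\[
Z(\Pi):=\frac1{15}\Bigl(E_0h^2+E_1\frac{a^2}{a_*^2}+E_2\frac{b^2}{b_*^2}\Bigr).
\]

\begin{lemma}\label{lem:cell}
If $u\in H^1(\Pi)$ vanishes on the base, then $\int_\Pi W[u]\le Z(\Pi)|\Pi|$.
\end{lemma}

\begin{proof}
Let $L=\operatorname{diag}(h,a/a_*,b/b_*)$. The field $Y=L\,X\circ L^{-1}$ is
admissible on $\Pi=LD$. Hence
$\int_\Pi W[u]=\int_\Pi(-2Y\cdot\nabla u-|\nabla u|^2)\le\int_\Pi|Y|^2=Z(\Pi)|\Pi|$.
\end{proof}

Let $P$ be an $\varepsilon$-deformation of $R$. We attach an orthoscheme to each
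flag of $P$, depending on small parameters $\tau_F$ and $s_{F,l}$.

For a face $F$, let $n_F$ be its outer unit normal, $d_F$ the signed distance to
its plane (positive in $P$), and $o_F$ the centroid of its vertices. Through the
edge $e=F\cap F'$ we draw the plane
\[
H_e:=\{\ee^{-\tau_F}d_F=\ee^{-\tau_{F'}}d_{F'}\}.
\]
In the plane of $F$ we draw $2k$ directed lines, indexed counterclockwise by
$l\in\mathbb Z/2k\mathbb Z$. They pass near $o_F$ and point alternately to the
vertices and to the edges of $F$. A line of the first kind contains its vertex,
and a line of the second kind is perpendicular to its edge. Let $\nu_l$ be the
unit direction of line $l$ rotated by $+\pi/2$ in this plane. The line is then
the zero set of
\[
\ell_l(x):=\nu_l\cdot(x-o_F)-s_{F,l},
\]
and it is smoothly determined by its offset $s_{F,l}$.

The lines $l$ and $l+1$ correspond to a flag $j=(F,e,z)$. With $F'$ the other
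face at $e$, set
\begin{equation}\label{eq:Pi}
\Pi_j:=\{d_F\ge0,\ \ \ell_l\ge0\ge\ell_{l+1},\ \
\ee^{-\tau_F}d_F\le\ee^{-\tau_{F'}}d_{F'}\}.
\end{equation}
This is an orthoscheme whose base is a right triangle in $F$. The leg $b_j$ lies
on $e$ and ends at $z$, and $\alpha_j$ is the angle between the two lines. When
$P=R$ and the parameters vanish, the $\Pi_j$ are the chambers. For small
$\varepsilon$ and small parameters, the four vertices of $\Pi_j$ lie in $P$, so
$\Pi_j\subset P$.

\begin{proposition}\label{prop:cover}
For small $\varepsilon$ one can choose the parameters, tending to $0$ with
$\varepsilon$, so that $Z(\Pi_j)$ is independent of $j$, the $\Pi_j$ cover $P$,
and
\begin{equation}\label{eq:sums}
\sum_j\alpha_j=n\alpha_*,\qquad \sum_j\beta_j\ge n\beta_* .
\end{equation}
\end{proposition}

\begin{proof}
For each face, let $\lambda_{F,l}>0$ be the side lengths of the polygon
circumscribed about the unit circle with outer normals $\nu_l$. Then
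$\sum_l\lambda_{F,l}\nu_l=0$. With one more unknown $\zeta$, consider the system
\begin{equation}\label{eq:system}
Z(\Pi_j)=\zeta\ \text{ for all }j,\qquad
\sum_l\lambda_{F,l}s_{F,l}=0\ \text{ for all }F,\qquad \sum_F\tau_F=0 .
\end{equation}
It has as many equations as unknowns. For $P=R$ it is solved by
$(\tau,s,\zeta)=(0,0,Z_*)$. We check that its linearization there is injective.

Increasing $\tau_F-\tau_{F'}$ increases $h_j$ and fixes $a_j,b_j$. Moving the
perpendicular line outward dilates $\Pi_j$ about $z$. Turning the line through
$z$ outward increases $a_j,h_j$ and fixes $b_j$. In all three cases $h_j$, and
hence $Z(\Pi_j)$, has positive derivative. By the symmetry of $R$, the first
variation is therefore
\[
\dot Z(\Pi_j)=\kappa(\dot\tau_F-\dot\tau_{F'})
+\kappa_{l+1}\dot s_{F,l+1}-\kappa_l\dot s_{F,l},
\]
where $\kappa>0$, and $\kappa_l>0$ depends only on the kind of line $l$.

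Suppose that $(\dot\tau,\dot s,\dot\zeta)$ lies in the kernel. Summing over all
flags gives $\dot\zeta=0$. Summing over the flags of one face shows that
$\dot\tau$ is harmonic on the adjacency graph of the faces. It is thus constant,
and so zero. Then $\kappa_l\dot s_{F,l}$ is independent of $l$, and
$\sum_l\lambda_{F,l}\dot s_{F,l}=0$ forces $\dot s=0$. The implicit function
theorem, with $P$ as a continuous parameter, now solves \eqref{eq:system}.

By \eqref{eq:system}, $\sum_l\lambda_{F,l}\ell_l\equiv0$ for each face. At any
point, the $\ell_l$ are therefore neither all positive nor all negative, so
$\ell_l\ge0\ge\ell_{l+1}$ for some $l$. Given $x\in P$, choose $F$ minimizing
$\ee^{-\tau_F}d_F(x)$ and then choose such an $l$. By \eqref{eq:Pi}, $x$ belongs
to the corresponding $\Pi_j$.

The angles $\alpha_j$ of each face add up to $2\pi$, which gives the first part
of \eqref{eq:sums}. The tangent cone of $\Pi_j$ at its apex is
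\[
\{\xi:\ \nu_l\cdot\xi\ge0\ge\nu_{l+1}\cdot\xi,\ \
\ee^{-\tau_F}n_F\cdot\xi\ge\ee^{-\tau_{F'}}n_{F'}\cdot\xi\}.
\]
These cones cover $\R^3$, as one sees by choosing $F$ to maximize
$\ee^{-\tau_F}n_F\cdot\xi$ and then choosing $l$. Hence
$\sum_j(\alpha_j+\beta_j-\pi/2)\ge4\pi=n(\alpha_*+\beta_*-\pi/2)$, which gives
the second part.
\end{proof}

\section{Energy estimates for the regular cell}\label{sec:regular}

We need to know how much of the energy of $U$ comes from derivatives parallel to
the base. Set
\[
w:=\frac{E_1+E_2}\Lambda,\qquad w_2:=\frac{E_2}\Lambda .
\]

\begin{lemma}\label{lem:fractions}
For each Platonic solid,
\begin{equation}\label{eq:fractions}
\Lambda\le\min\Bigl\{\frac32,\frac{1+r^2}2\Bigr\},\qquad w\le\frac19,\qquad
0\le w_2\le\frac{\tan^2\alpha_*}{3+\tan^2\alpha_*}\,w .
\end{equation}
For the icosahedron, moreover, $w\le0.071$ and $w-w_2\le0.055$.
\end{lemma}

\begin{proof}
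We use the hypercircle argument of Prager and Synge \cite{PrS}. Let $Y$ be
admissible on $D$, and let $G:=(t/3,0,0)$. Testing \eqref{eq:adm} with $U$ and
with $(1-t^2)/6$ gives
\[
\langle Y,X\rangle=\|X\|^2,\qquad \langle Y,G\rangle=1=\|G\|^2 .
\]
The first identity implies $\Lambda\le\|Y\|^2$. The second holds also for $Y=X$
and implies $E_0\ge1$. Together they give $\langle Y-G,X-G\rangle=\|X-G\|^2$.
Thus $X-G$ lies on the sphere with center $(Y-G)/2$ and radius $\|Y-G\|/2$.
Projecting onto components, we obtain
\begin{equation}\label{eq:hyper}
2\sqrt{E_1}\le\|Y_1\|+\|Y-G\|,\qquad
2\sqrt{E_1+E_2}\le\|(Y_1,Y_2)\|+\|Y-G\| .
\end{equation}

Put $\xi=x/(a_*t)$ and $\sigma=y/(x\tan\alpha_*)$. In these coordinates $D$ is
the unit cube, and the measure defining $\|\cdot\|$ is
$90t^2\xi\dd t\dd\xi\dd\sigma$. For an integer $i\ge0$ and $\eta\in\R$, let
\[
Y_0=\frac t3+\eta t^{i+1}(2-3\xi),\qquad
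(Y_1,Y_2)=\Bigl(\frac13-\eta t^i(i+1-i\xi)\Bigr)(x,y).
\]
This polynomial field has divergence $1$ and is tangent to the walls.

For $\eta=0$ we get $\Lambda\le1+a_*^2/2+b_*^2/6\le(1+r^2)/2$.

For $i=0$ and $\eta=1/3$ we have $Y_1=Y_2=0$ and $\|Y-G\|^2=1/2$. Hence
$\Lambda\le3/2$ and, by \eqref{eq:hyper}, $E_1+E_2\le1/8$. Since $E_0\ge1$, this
gives $w\le1/9$.

For the icosahedron, $a_*^2=(7-3\sqrt5)/2$ and $b_*^2=3a_*^2$. With $i=5$ we
find
\[
\|Y_0-t/3\|^2=\tfrac32\eta^2,\qquad
\|Y_1\|^2=\|Y_2\|^2=a_*^2\bigl(\tfrac12-3\eta+7\eta^2\bigr).
\]
At $\eta=1/6$ this yields $\|Y_1\|<0.1685$, $\|(Y_1,Y_2)\|<0.2383$, and
$\|Y-G\|<0.3138$. By \eqref{eq:hyper}, $E_1<0.0582$ and $E_1+E_2<0.0763$.
Therefore $w-w_2\le E_1/(1+E_1)<0.055$, and likewise $w<0.071$.

It remains to bound $w_2$. Let a bar denote the average in $y$ at fixed $(t,x)$,
and take $Y=(\overline{X_0},\overline{X_1},(y/x)\overline{X_1})$. If $\varphi$ is
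smooth and vanishes on the base, then so does
$\overline\varphi=\int_0^1\varphi(t,x,\sigma x\tan\alpha_*)\dd\sigma$, and
$\partial_x\overline\varphi=\overline{\varphi_x+(y/x)\varphi_y}$. Consequently
\[
\int_DY\cdot\nabla\varphi=\int_DX\cdot\nabla\overline\varphi
=-\int_D\overline\varphi=-\int_D\varphi .
\]
By density, $Y$ is admissible. Jensen's inequality gives
$\Lambda\le\|Y\|^2\le E_0+(1+\frac13\tan^2\alpha_*)E_1$. Hence
$E_2\le\frac13E_1\tan^2\alpha_*$, which is the last bound in
\eqref{eq:fractions}.
\end{proof}

The next lemma concerns the rotation axes. Its two weights are the
cross-sectional profiles of a prism and of a cone.

\begin{lemma}\label{lem:axes}
Let $z$ be a face center of $R$ and $\rho(t)=1$, or let $z$ be a vertex of $R$
and $\rho(t)=3(1-t)^2$. Then
\[
\int_0^1\bigl(W[U](tz)-\mu\bigr)\rho(t)\dd t>0 .
\]
Moreover, $W[U](0)>\mu$.
\end{lemma}

\begin{proof}
We use the theorem that $\sqrt{u_\Omega}$ is concave on every bounded convex
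domain $\Omega$ \cite{Ken}. Comparison with the inscribed ball gives
$U(x)\ge(1-|x|^2)/6$. Since $\nabla U(0)=0$ by symmetry,
$W[U](0)\ge1/3>1/6\ge\mu$.

Let $f(t)=U(tz)$. By rotational symmetry, $\nabla U$ is parallel to $z$ along the
axis, so $W[U](tz)=2f-f'^2/|z|^2$. The concavity of $\sqrt U$ implies that
$f'\le0$, and that the second derivatives of $U$ in directions perpendicular to
$z$ are nonpositive on the axis. The equation then gives $f''\ge-|z|^2$.

Let $\psi\le f$ be smooth with $\psi(1)=0$, and put $\varphi=f-\psi\ge0$. Then
\begin{align*}
\int_0^1\Bigl(2f-\frac{f'^2}{|z|^2}\Bigr)\rho
-\int_0^1\Bigl(2\psi-\frac{\psi'^2}{|z|^2}\Bigr)\rho
&\ge2\int_0^1\Bigl(\varphi-\frac{f'\varphi'}{|z|^2}\Bigr)\rho\\
&=2\int_0^1\varphi\Bigl(\rho+\frac{\rho f''+\rho'f'}{|z|^2}\Bigr)\ge0 .
\end{align*}
The boundary terms vanish because $f'(0)=0$, $\varphi(1)=0$, and $f'$ is
bounded. The last step uses $\rho'\le0$.

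In both cases $\int_0^1\rho=1$. For a face center take $\psi=(1-t^2)/6$. The
weighted mean of $W[U]$ is then at least $5/27>1/6\ge\mu$. For a vertex, the
concavity of $\sqrt f$ allows $\psi=(1-t)^2/6$, and the weighted mean is at least
$\frac19\cdot\frac35(3-r^{-2})$. If $r^2\ge3$, then
$\frac35(3-r^{-2})\ge\frac85>\Lambda$. If $r^2=15-6\sqrt5$, then
$\frac35(3-r^{-2})>1.42$, while $\Lambda\le(1+r^2)/2<1.3$. Since
$\mu=\Lambda/9$, the lemma follows.
\end{proof}

\section{Quantitative comparison near the Platonic solids}\label{sec:comparison}

\begin{proposition}\label{prop:convex}
There are $\gamma_1\in\R$ and $\gamma_2,c_1>0$ such that every orthoscheme $\Pi$
with $Z(\Pi)=Z_*$ and legs sufficiently close to $(1,a_*,b_*)$ satisfies
\[
|\Pi|\ge|D|+\gamma_1(\alpha-\alpha_*)+\gamma_2(\beta-\beta_*)
+c_1\bigl|(h,a,b)-(1,a_*,b_*)\bigr|^2 .
\]
\end{proposition}

\begin{proof}
Write $a=ha_*\ee^p$ and $b=hb_*\ee^{p+q}$. Define
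\[
L_w:=\tfrac12\log\bigl(1-w+(w-w_2)\ee^{2p}+w_2\ee^{2(p+q)}\bigr)=M_w+S_w+O_3,
\]
where $O_3$ denotes a term of order $|p|^3+|q|^3$ and
\[
M_w:=wp+w_2q,\qquad S_w:=wp^2+2w_2pq+w_2q^2-M_w^2 .
\]
Define $L_\theta,M_\theta,S_\theta$ in the same way, with $(w,w_2)$ replaced by
$\theta:=1-r^{-2}$ and $\theta_2:=\theta\sin^2\alpha_*$.

The condition $Z(\Pi)=Z_*$ means $\log h=-L_w$. Together with
\eqref{eq:angles}, this gives
\[
\log\frac{|\Pi|}{|D|}=2p+q-3L_w,\qquad
\log\frac{\tan\alpha}{\tan\alpha_*}=q,\qquad
\log\frac{\tan\beta}{\tan\beta_*}=L_\theta-q .
\]
Put $K:=2-3w>0$ and $J:=Kp+(1-3w_2)q$. Taylor's formula yields
\begin{align*}
|\Pi|/|D|&=1+J+\tfrac12J^2-3S_w+O_3,\\
\hat\alpha:=\frac{2(\alpha-\alpha_*)}{\sin2\alpha_*}
&=q+\tfrac12q^2\cos2\alpha_*+O_3,\\
\hat\beta:=\frac{2(\beta-\beta_*)}{\sin2\beta_*}
&=M_\theta-q+S_\theta+\tfrac12(M_\theta-q)^2\cos2\beta_*+O_3 .
\end{align*}
Eliminating the linear terms, we find
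\begin{equation}\label{eq:taylor}
\frac{|\Pi|}{|D|}=1+\Bigl(1-3w_2+\frac{K(1-\theta_2)}\theta\Bigr)\hat\alpha
+\frac K\theta\,\hat\beta+\frac12Q+O_3,
\end{equation}
where
\begin{align*}
Q&=J^2-6S_w-(1-3w_2)q^2\cos2\alpha_*-Kg,\\
g&=\frac{(1-\theta_2)q^2\cos2\alpha_*+(M_\theta-q)^2\cos2\beta_*+2S_\theta}\theta
=:g_1p^2+g_2pq+g_3q^2 .
\end{align*}
The coefficient of $\hat\beta$ in \eqref{eq:taylor} is positive, and the legs are
smooth functions of $(p,q)$. It therefore suffices to prove that $Q$ is positive
definite.

Expansion gives
\[
J^2-6S_w=(4-18w)p^2+(4-6w-24w_2)pq+(1-12w_2)q^2+15M_w^2 .
\]
Using $15M_w^2\ge2M_w(p+q/5)-\frac1{15}(p+q/5)^2$, we obtain
$Q\ge Ap^2+Bpq+Cq^2$ with
\begin{align*}
A&=\tfrac{59}{15}-16w-(2-3w)g_1,\\
B&=\tfrac{298}{75}-\tfrac{28}5w-22w_2-(2-3w)g_2,\\
C&=\tfrac{374}{375}-\tfrac{58}5w_2-(1-3w_2)\cos2\alpha_*-(2-3w)g_3 .
\end{align*}
These coefficients are affine in $(w,w_2)$. The last fraction in
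\eqref{eq:fractions} equals $1/2$ for $k=3$, equals $1/4$ for $k=4$, and is less
than $3/20$ for $k=5$. By Lemma~\ref{lem:fractions}, $(w,w_2)$ thus lies in the
convex hull of the points listed for $R$ in the following table. The decimal
values of $g_i,A,B,C$ are rounded.

\begin{center}\small
\begin{tabular}{llcccc}
\toprule
$R$ and $(g_1,g_2,g_3)$ & $(w,w_2)$ & $A$ & $B$ & $C$ & $4AC-B^2$\\
\midrule
tetrahedron & $(0,0)$ & 4.3778 & 2.6400 & 0.9973 & $>10$\\
$(-2/9,\ 2/3,\ 1/4)$ & $(1/9,0)$ & 2.5259 & 2.2400 & 1.0807 & $>5$\\
 & $(1/9,1/18)$ & 2.5259 & 1.0178 & 0.3529 & $>2$\\
\midrule
cube & $(0,0)$ & 3.2667 & 1.3067 & 0.3307 & $>2$\\
$(1/3,\ 4/3,\ 1/3)$ & $(1/9,0)$ & 1.6000 & 1.1289 & 0.4418 & $>1$\\
 & $(1/9,1/36)$ & 1.6000 & 0.5178 & 0.1196 & $>0.4$\\
\midrule
octahedron & $(0,0)$ & 2.6000 & 1.9733 & 0.7473 & $>3$\\
$(2/3,\ 1,\ 3/8)$ & $(1/9,0)$ & 1.0444 & 1.6844 & 0.8723 & $>0.7$\\
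 & $(1/9,1/18)$ & 1.0444 & 0.4622 & 0.1446 & $>0.3$\\
\midrule
dodecahedron & $(0,0)$ & 1.7760 & 0.4826 & 0.0853 & $>0.3$\\
$(1.07869,\ 1.74536,\ 0.30150)$ & $(1/9,0)$ & 0.3577 & 0.4422 & 0.1858 & $>0.06$\\
 & $(1/9,1/60)$ & 0.3577 & 0.0755 & 0.0079 & $>0.005$\\
\midrule
icosahedron & $(0,0)$ & 1.1797 & 1.0789 & 0.4119 & $>0.7$\\
$(1.37683,\ 1.44721,\ 0.54271)$ & $(0.055,0)$ & 0.5268 & 1.0097 & 0.5015 & $>0.03$\\
 & $(0.071,0.016)$ & 0.3369 & 0.6376 & 0.3179 & $>0.02$\\
 & $(0.071,0.0355)$ & 0.3369 & 0.2086 & 0.0625 & $>0.03$\\
\bottomrule
\end{tabular}
\end{center}

Each row gives a positive definite form. Every convex combination of these forms
is positive definite, and hence so is $Q$.
\end{proof}

Take the covering of Proposition~\ref{prop:cover}, and let $\zeta$ be the common
value of $Z(\Pi_j)$. Dilating $P$ and the covering about $0$ by
$\lambda:=(Z_*/\zeta)^{1/2}$ makes this value equal to $Z_*$. We then call $P$
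and its covering \emph{normalized}. Note that $\lambda\to1$ as $\varepsilon\to0$.

\begin{proposition}\label{prop:overlap}
Let $P$ and its covering be normalized, and put
$O:=\sum_j\mathbf 1_{\Pi_j}-\mathbf 1_P$. If $\varepsilon$ is small, then
\[
\int_P\bigl(W[u_P]-\mu\bigr)O\ge0 .
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cover}, $O\ge0$. Below, statements about $O$ hold almost
everywhere, and $z$ ranges over the vertices and face centers of $R$. Let
$\mathcal A$ be the union of the segments $[0,z]$. By Lemma~\ref{lem:axes}, we
can fix a small $t_0>0$ such that $W[U]>\mu$ on the closed ball
$\mathcal B\subset\operatorname{int}R$ of radius $2rt_0$ about $0$, and
\begin{equation}\label{eq:trunc}
\int_{t_0}^1\bigl(W[U](tz)-\mu\bigr)\rho(t)\dd t>0\qquad\text{for every }z.
\end{equation}

\emph{Step 1: for small $\varepsilon$, $O$ vanishes outside any prescribed
neighborhood of $\mathcal A$.} A point $x\in R\setminus\mathcal A$ belongs to one
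chamber, to two chambers with a common wall, or to the four chambers around a
segment from $0$ to the midpoint of an edge $e$. For small $\varepsilon$, a fixed
neighborhood of $x$ meets only the corresponding $\Pi_j$, and only those of their
walls which pass through $x$ when $P=R$. In the first case, one $\Pi_j$ fills the
part of $P$ in this neighborhood. In the second case, the two orthoschemes lie on
opposite sides of a common plane. In the third case, $H_e$ divides the
neighborhood, and each half is divided between two orthoschemes by a plane
perpendicular to $e$. Thus $O=0$ near $x$, and the claim follows by compactness.

\emph{Step 2: the shape of the overlap.} A fixed thin convex neighborhood $V_z$
of $[t_0z,z]$ meets only the $\Pi_j$ whose chambers contain $[0,z]$. It meets only
the two walls of each such $\Pi_j$ which contain this segment when $P=R$. If $z$
is a face center, all these walls are perpendicular to the corresponding face of
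$P$. Then $O$ is constant in $V_z\cap P$ along lines normal to that face. If $z$
is a vertex, all these walls contain the corresponding vertex $z_P$ of $P$. Then
$O$ is constant in $V_z\cap P$ along rays from $z_P$.

For small $\eta>0$, define a bundle $\mathcal G_z\subset V_z\cap P$ of segments of
length $(1-t_0)|z|$ as follows. For a face center, take the inward normal
segments from the points of the face within distance $\eta$ of $z$. For a vertex,
take the segments from $z_P$ whose directions are within angle $\eta$ of $-z$.
The bundles are disjoint, and $O$ is constant on each of their segments.

For fixed $\eta$ and small $\varepsilon$, the function $O$ vanishes outside
$\mathcal B\cup\bigcup_z\mathcal G_z$. Away from the vertices this is Step~1. Near
$z_P$ it follows from Step~1 at a fixed small distance from $z_P$, together with
the constancy along rays.

\emph{Step 3: integration.} The functions $u_P$ are uniformly Lipschitz. Indeed,
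comparison with slabs gives
$0\le u_P\le\operatorname{diam}(P)\operatorname{dist}(\cdot,\partial P)$, and the
maximum principle applies to differences of translates. As $\varepsilon\to0$,
comparison with dilates of $R$ gives $u_P\to U$ uniformly. Since $u_P-U$ is
harmonic, the gradients converge locally uniformly in the interior of $R$. Hence
$W[u_P]$ is uniformly bounded and tends to $W[U]$ locally uniformly.

In particular, $W[u_P]>\mu$ on $\mathcal B$ for small $\varepsilon$. Parametrize
each segment of $\mathcal G_z$ linearly by $t\in(t_0,1)$, with $t=1$ on
$\partial P$. In Cartesian or polar coordinates, respectively, the volume element
along the segment is proportional to $\rho(t)\dd t$. By bounded convergence, the
integral of $(W[u_P]-\mu)\rho$ over the segment tends to the integral in
\eqref{eq:trunc} as $\eta,\varepsilon\to0$, uniformly over the bundle. Choose
$\eta$ and then $\varepsilon$ so small that all these integrals are positive. Each
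bundle then contributes a nonnegative amount, and so does the remaining part of
$\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P'=\lambda P$ be normalized, with covering $\{\Pi_j\}$, and set
\[
\delta^2:=\sum_j\bigl|(h_j,a_j,b_j)-(1,a_*,b_*)\bigr|^2 .
\]
Sum the inequality of Proposition~\ref{prop:convex} over $j$. By \eqref{eq:sums}
and $\gamma_2>0$,
\[
\sum_j|\Pi_j|\ge|R|+c_1\delta^2 .
\]
The function $u_{P'}$ vanishes on the base of every $\Pi_j$. Hence \eqref{eq:T},
Proposition~\ref{prop:overlap}, and Lemma~\ref{lem:cell} give
\[
T(P')-\mu|P'|\le\sum_j\int_{\Pi_j}\bigl(W[u_{P'}]-\mu\bigr)
\le-\frac23Z_*\sum_j|\Pi_j|\le-\frac23T(R)-\frac23Z_*c_1\delta^2 .
\]
Now $T(P')=\lambda^5T(P)$ and $\mu|P'|=\frac53\lambda^3T(R)$. Since
$\frac53\lambda^3-\frac23\le\lambda^5$, we conclude that
\begin{equation}\label{eq:deficit}
T(R)-T(P)\ge\tfrac23Z_*c_1\lambda^{-5}\delta^2 .
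\end{equation}

It remains to bound $d(P,R)$ by a multiple of $\delta$. Every edge length, face
angle, and dihedral angle of $P'$ has the respective form
\[
b_i+b_j,\qquad \pi-\alpha_i-\alpha_j,\qquad
\arctan\frac{h_i}{a_i}+\arctan\frac{h_j}{a_j}
\]
for two adjacent flags $i,j$. These quantities therefore differ from their values
for $R$ by $O(\delta)$. Assembling the faces along a spanning tree of their
adjacency graph expresses the vertices, up to an isometry, as smooth functions of
these quantities. Thus $d(P',R)=O(\delta)$. Comparing volumes gives
$\lambda^3-1=O(\delta)$, and so $d(P,R)=O(\delta)$. Together with
\eqref{eq:deficit}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
If $P$ is close to $R$ in the Hausdorff distance, then $P$ has a vertex near each
vertex of $R$. In case (1) it has no other vertices. All faces of $R$ are then
triangles, so small displacements of the vertices preserve the combinatorial
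type, and $P$ is an $\varepsilon$-deformation. In case (2), the same reasoning
applies to the polar bodies, and again $P$ is an $\varepsilon$-deformation. In
both cases Theorem~\ref{thm:main} applies.
\end{proof}

\section{Sharpness and the global problem}\label{sec:final}

The exponent $2$ in \eqref{eq:main} cannot be lowered. Let
$L_s=\operatorname{diag}(\ee^s,\ee^{-s},1)$. By symmetry,
$\int_R\nabla U\otimes\nabla U=\frac13T(R)\operatorname{Id}$. Since $u_\Omega$
maximizes $\int_\Omega W[u]$ over $H^1_0(\Omega)$, the test function
$U\circ L_s^{-1}$ gives
\[
T(R)-T(L_sR)\le\tfrac23(\cosh2s-1)\,T(R).
\]
On the other hand, the covariance matrix of $R$ is scalar, while that of $L_sR$
has two eigenvalues with ratio $\ee^{4s}$. Hence $d(L_sR,R)$ is at least a
positive multiple of $|s|$ for small $s$.

Closeness to $R$ is used in the construction of the covering, in the expansion
\eqref{eq:taylor}, and in locating the overlap. The proof gives no explicit value
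of $\varepsilon$. It does not decide whether the cube, the dodecahedron, and the
icosahedron are global maximizers in their classes.

\end{document}
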